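# Sharp approximate independence for mean field Gibbs measures at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacker proved that, at high temperature, the $k$-particle marginal of an $n$-particle mean field Gibbs measure is within $O(k^2/n^2)$ of a product measure in Fisher information. We remove the temperature restriction. Under integrability assumptions, the rate $k^2/n^2$ holds in relative entropy if and only if the free energy has a unique, non-degenerate global minimizer. In that case it also holds in Fisher information. Metastable states, discrete spins and singular repulsions are allowed. We also find the leading asymptotics of the entropy, uniformly in $k\le n$. For periodic Riesz gases this gives the exact rate and constant at every temperature and every exponent $s<d$.

## 1. Introduction

### 1.1 Setting

Let $S$ be a Polish space, $\lambda\in\mathcal P(S)$ and $\beta>0$. Let $V:S^2\to\mathbb R$ be symmetric and measurable. Put $N=n-1$ and
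$$P^n(dx)\propto\exp\Big(-\frac\beta N\sum_{i<j}V(x_i,x_j)\Big)\lambda^{\otimes n}(dx).\tag{1.1}$$
As in [L], we fix a solution $\mu\in\mathcal P(S)$ of
$$\mu\propto e^{-\beta\bar V}\lambda,\qquad \bar V(x)=\int V(x,y)\,\mu(dy).\tag{1.2}$$
We assume that $V\in L^1(\mu^{\otimes2})$ and that $V(x,\cdot)\in L^1(\mu)$ for all $x$. Write $\mu(f)=\int f\,d\mu$. The centred interaction
$$W(x,y)=\beta\big(V(x,y)-\bar V(x)-\bar V(y)+\mu(\bar V)\big)$$
has $\mu$-mean zero in each variable, and
$$P^n=Z_n^{-1}\exp\Big(-\frac1N\sum_{i<j}W(x_i,x_j)\Big)\mu^{\otimes n}.$$
By Jensen's inequality, $Z_n\ge1$.

Let $P^n_k$ be the $k$-particle marginal and $f_k=dP^n_k/d\mu^{\otimes k}$. We study the relative entropy and, on $\mathbb R^d$ or $\mathbb T^d$, the relative Fisher information:
$$H_k=H(P^n_k\,|\,\mu^{\otimes k}),\qquad I_k=\int\frac{|\nabla f_k|^2}{f_k}\,d\mu^{\otimes k}.$$

### 1.2 Previous results

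- Ben Arous and Zeitouni [BZ] treated regular interactions whose free energy has a unique non-degenerate minimizer. They proved $H_n=O(1)$, which gives only $H_k=O(k/n)$.
- Lacker [L, Theorem 2.2] proved $I_k=O(k^2/n^2)$. He assumed $|\langle\nu-\mu,\nabla_1V(x,\cdot)\rangle|^2\le\gamma I(\nu|\mu)$, with the smallness condition $\gamma\beta^2<1$.
- Ren and Wang [RW] proved $H_k=O(k^2/n^2)$ without smallness, in particular for flat convex and displacement convex energies. They assume a nonlinear log-Sobolev inequality, which forces (1.2) to have only one solution. Their method does not handle singular interactions. See [AL] for related bounds for non-exchangeable measures.
- Jalowy, Löwe and Terveer [JLT] found the leading constant of $H_k$ for the zero-field Curie–Weiss model, for $k=o(n)$ when $\beta<1$. They also treated the critical point.
- For log and Riesz gases with exponent $s<d/2$, Delgadino, Gvalani and Rosenzweig [DGR] bounded the partition function at every temperature; see also [WZ]. They announce a companion paper with sharp chaos bounds in that range, so I claim no priority for the order $k^2/n^2$ in that family.
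- For $s=d/2$ and $s>d/2$, Duerinckx and Jabin [DJ] proved $\log Z_n=O(\log n)$ and $O(n^{2-d/s})$ respectively, at high temperature. They expected these bounds to be sharp. The lower bounds in [DGR] are of order $\log\log n$ and $(\log n)^{2-d/s}$.

### 1.3 New results

Let $1<p\le2$, with conjugate exponent $p'$. The following assumption contains no smallness, smoothness or convexity.

**Assumption $(R_p)$.** There are a measurable $g:S\to[1,\infty)$ and constants $\delta,C>0$ such that:

1. $W(x,y)\ge-g(x)g(y)$;
2. $\mu(e^{\delta g^2})<\infty$, and for large $n$ we have $Z_n<\infty$ and $\int e^{\delta\sum_ig(x_i)^2}dP^n\le e^{Cn}$;
3. the family $\{W(\cdot,y)/g(y):y\in S\}$ is relatively compact in $L^p(\mu)$.

Define
$$J(\nu)=H(\nu|\mu)+\tfrac12\iint W\,d\nu\,d\nu,\qquad Kf=\int W(\cdot,y)f(y)\,\mu(dy),$$
with $J(\nu)=\infty$ if $H(\nu|\mu)=\infty$. Thus $J$ is the free energy, normalized by $J(\mu)=0$, and $1+K$ is its Hessian at $\mu$. We call $\mu$ **stable** if

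- **(S1)** $J(\nu)>0$ for every $\nu\ne\mu$, and
- **(S2)** $K$ has no eigenvalue $\le-1$ on $L^{p'}(\mu)$.

For the Fisher information we need a moment of the force.

**Assumption (F).** $S$ is $\mathbb R^d$ or $\mathbb T^d$, $\mu$ is absolutely continuous, and $g$ is locally bounded. Each $W(\cdot,y)$ has a weak gradient $G(\cdot,y)$, and $\sup_x\int|G(x,y)|^q\mu(dy)<\infty$ for some $q>2$.

**Theorem 1.** *Under $(R_2)$, the following are equivalent.*

*(i) $\mu$ is stable.*

*(ii) There is $C$ such that $H_k\le Ck^2/n^2$ for all large $n$ and all $1\le k\le n$.*

*(iii) $\int(\sqrt{f_2}-1)^2d\mu^{\otimes2}=O(n^{-2})$.*

*If (F) also holds, these conditions imply:*

*(iv) There is $C$ such that $I_k\le Ck^2/n^2$ for all large $n$ and all $1\le k\le n$.*

*If moreover $\mu$ satisfies a Poincaré inequality, all four conditions are equivalent.*

The second theorem gives leading constants and allows $W\notin L^2$. Put $\varphi(t)=t\log t-t+1$ and
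$$\zeta=\min\Big(\frac{|W|}N,\frac{W^2}{N^2}\Big),\qquad b(z)=\int\zeta(z,y)\,\mu(dy),\qquad\varepsilon_n=n^{-2}+\|b\|_{L^4(\mu)}.$$
Since $\zeta\le(|W|/N)^p$, Assumption $(R_p)$ gives $\varepsilon_n\le Cn^{-p}$.

**Theorem 2.** *Assume $(R_p)$ and that $\mu$ is stable. For large $n$ and all $1\le k\le n$,*
$$H_k\le C\big(k\,n^2\varepsilon_n^2+k(k-1)\,\varepsilon_n\big).\tag{1.3}$$
*Moreover, the following hold as $n\to\infty$, uniformly in $1\le k\le n$.*

*(a) Suppose $p=2$. Let $\kappa_l$ be the eigenvalues of $K$, and let $r_l=\kappa_l/(1+\kappa_l)$. Then*
$$H_k=kH_1+\frac{k-1}{2k}\sum_l\Big[-\frac knr_l-\log\Big(1-\frac knr_l\Big)\Big]+o\Big(\frac{k^2}{n^2}\Big).$$

*(b) Suppose $n^2\varepsilon_n\to\infty$. Then*
$$H_k=(1+o(1))\,kH_1+\binom k2\iint\varphi(e^{-W/N})\,d\mu\,d\mu+o(k^2\varepsilon_n).$$

In (a) we have $H_1=O(n^{-2})$, so the term $kH_1$ is negligible when $k\to\infty$. Part (a) shows that $H_k\asymp k^2/n^2$ for $2\le k\le n$ whenever $K\neq0$. For the Curie–Weiss model, the constant agrees with [JLT].

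**Corollary 3 (Riesz gases).** *Let $\lambda=\mu$ be Lebesgue measure on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and let $0<s<d$. Let $V(x,y)=\mathsf v(x-y)$, where $\mathsf v$ is even, $\hat{\mathsf v}(m)\ge0$ for $m\ne0$, and $\mathsf v(z)-|z|^{-s}$ is bounded for $z\neq0$. The periodic Riesz kernel is an example. Let $\beta>0$ be arbitrary.*

*If $s<d/2$, Theorem 2(a) holds with $H_1=0$ and eigenvalues $\beta\hat{\mathsf v}(m)$, $m\neq0$. Otherwise, uniformly in $2\le k\le n$,*
$$H_k\sim\binom k2\mathsf c_d\cdot\begin{cases}\beta^2n^{-2}\log n,&s=d/2,\\ \Gamma(2-d/s)\,(\beta/n)^{d/s},&d/2<s<d,\end{cases}$$
*where $\mathsf c_d$ is the volume of the unit ball. In these two cases, $\log Z_n\sim\frac s{d-s}H_n$.*

This confirms the orders expected in [DJ], at every temperature and with their constants.

Our constants $C$ come from compactness arguments and, unlike those in [L] and [RW], are not explicit. Assumption $(R_p)$ excludes attractive singularities. I do not claim that $(R_2)$ and (F) follow from the abstract hypotheses of [L, Theorem 2.2], but they hold in both of its corollaries, as we now check.

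### 1.4 Examples

Suppose $V$ is bounded below and $\lambda(e^{\delta g^2})<\infty$. Then condition 2 of $(R_p)$ holds, because $\mu\le C\lambda$ and the normalizing constant in (1.1) is at least $e^{-Cn}$. Condition 3 holds if the family is bounded in some $L^q$ with $q>p$, and each sequence in it has an a.e. convergent subsequence.

**Lacker's models.** Let $V$ be locally Lipschitz and bounded below on $\mathbb R^d\times\mathbb R^d$. Suppose that either

- $\nabla_1V(x,\cdot)$ is Lipschitz uniformly in $x$, and $\lambda$ has a Gaussian moment; or
- $\nabla_1V$ is bounded, and $\lambda$ has an exponential moment.

The kernel $W$ is an average of $\beta[V(x,y)-V(x,y')-V(x',y)+V(x',y')]$. Hence $|W|\le g\otimes g$, with $g=C(1+|x|)$ or $g=C(1+|x|)^{1/2}$ respectively. The functions $W(\cdot,y)/g(y)$ are uniformly Lipschitz, so $(R_2)$ and (F) hold.

The second case includes [L, Corollary 2.5]. There, with $A=\beta\|\nabla_1V\|_\infty$, the Poincaré inequality gives $\mu(e^{2A|x|})<\infty$, and $\lambda\le Ce^{A|x|}\mu$.

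The first case includes the convex models of [L, Corollary 2.7]. For these, displacement convexity gives $J\ge c\,\mathcal W_2^2(\cdot,\mu)$ [CMV], hence (S1). An eigenfunction $\phi$ of $K$ with nonzero eigenvalue is Lipschitz. Testing the inequality on $\nu\propto e^{t\phi}\mu$ as $t\to0$ gives (S2). So the Fisher information rate in that corollary holds without its restriction $L<\kappa$.

**Metastability.** Let $V=|x-y|^2/2$, with $\lambda$ having a Gaussian moment. Put $h(m)=\int e^{-\beta|x-m|^2/2}\lambda(dx)$ and $\mu_m\propto e^{-\beta|x-m|^2/2}\lambda$. The solutions of (1.2) are the $\mu_m$ with $\nabla h(m)=0$. Up to a constant,
$$J(\nu)=\min_m\,[H(\nu|\mu_m)-\log h(m)].$$
So a solution $\mu_m$ is stable exactly when $m$ is the unique global maximum of $h$ and is non-degenerate. Take for $\lambda$ a mixture of two well separated unit-variance Gaussians on $\mathbb R$ with unequal weights. Then (1.2) has three solutions and one is stable. Theorem 1 applies, while [L, Theorem 2.2] and [RW] do not.

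**Discrete spins.** If $S$ is finite, $(R_2)$ is automatic.

**Riesz gases on $\mathbb R^d$.** Let $V=|x-y|^{-s}$ off the diagonal, with $0<s<d$, and let $\lambda$ have a bounded density. Then $(R_p)$ holds with constant $g$ when $p<d/s$, and (F) holds when $s<d/2-1$. Here $K\ge0$ and $W$ is bounded below. Truncating the density of $\nu$ then gives $J\ge H(\cdot|\mu)$, so $\mu$ is stable for every $\beta$. The same reasoning applies on the torus.

### 1.5 Method

As in [L] and [RW], we study the law of one particle given $j$ others. The new ingredient is a Poincaré inequality for single-site resampling with an exponentially small defect (Proposition 7). We prove it from stability by a coupling, and use it to linearize these conditional laws.

Discarding metastable states in this way is familiar from Glauber dynamics [C+, HMRW]. Lemma 8 adapts the principle that a spectral gap implies spectral independence [A+]. Lemma 5 follows the compactness argument of [MS].

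## 2. Preliminaries

We assume $(R_p)$ throughout and take $n$ large. We write $\|\cdot\|_q$ for the norm of $L^q(\mu)$, and $\|\cdot\|=\|\cdot\|_2$. Let $X\sim P^n$. We write $\mathbb E_j$ for conditional expectation given $X_1,\dots,X_j$, and $|F|_q=(\mathbb E|F|^q)^{1/q}$. Constants and $o(\cdot)$ terms are uniform in $j$ and $k$.

**Weights.** The letter $w$ denotes a function $Ce^{\theta g^2}$ in which $\theta>0$ may be taken as small as we like, at the cost of larger constants and larger $n$. It may change from line to line. Thus $g\le w$, products of weights are weights, and we may assume $w\in L^q(\mu)$ for any given finite $q$.

For $A\subset[n]$ put
$$\Lambda_A=\frac1N\sum_{j\in A}g(X_j)^2,\qquad\Phi_A=\frac1N\sum_{j\in A}W(\cdot,X_j),\qquad\Pi(\Phi)=\frac{e^{-\Phi}}{\mu(e^{-\Phi})},$$
and let $\Lambda=\Lambda_{[n]}$. By condition 2 and the inequalities of Jensen and Markov, there is a constant $L$ such that
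$$\mathbb Ee^{q\Lambda}\le C_q\ \text{ for each fixed }q,\qquad\mathbb P(\Lambda>L)\le e^{-n}.\tag{2.1}$$
If $|A|\le N$, then $\Phi_A\ge-g\sqrt{\Lambda_A}$. Also $\mu(\Phi_A)=0$, so $\mu(e^{-\Phi_A})\ge1$. Therefore
$$\Pi(\Phi_A)\le e^{-\Phi_A}\le w\,e^{C\Lambda_A}.\tag{2.2}$$
The conditional $\mu$-density of $X_i$ given the other particles is $\rho_i=\Pi(\Phi_{[n]\setminus i})$. Averaging (2.2), and arguing in the same way for a pair of particles, gives
$$f_1\le w,\qquad f_2\le w\otimes w.\tag{2.3}$$

Let $u=e^{-W/N}-1$, and let $U$ be the operator with kernel $u$. Since $W\ge-g\otimes g$,
$$|u|\le\min(1,|W|/N)\,w\otimes w,\qquad u^2+|u+W/N|\le\zeta\,w\otimes w.\tag{2.4}$$
For a weight $w$ put $B(z)=\int\zeta(z,y)w(y)\,\mu(dy)$. Then
$$NB\le w,\qquad\|wB\|\le C\varepsilon_n.\tag{2.5}$$
The first bound is Hölder's inequality. For the second, use $B(z)^3\le b(z)^2\int\zeta(z,y)w(y)^3\mu(dy)$ and $b(z)^2w(y)^3\le b(z)^3/\varepsilon_n+\varepsilon_n^2w(y)^9$. By symmetry of $\zeta$,
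$$\mu(B^3)\le\mu(b^4)/\varepsilon_n+\varepsilon_n^2\,\mu(bw^9)\le C\varepsilon_n^3.$$
Hölder's inequality now gives (2.5).

By condition 3, for each $\eta>0$ there are a finite measurable partition $(S_a)$ of $S$ and functions $e_a\in L^p$ with
$$\|W(\cdot,y)-g(y)e_a\|_p\le\eta\,g(y)\qquad(y\in S_a).\tag{2.6}$$

**Lemma 4.** *We have $\|Kf\|_p\le C\mu(g|f|)$ and $|Kf|\le Cg\|f\|_{p'}$. On $L^2$, the operator $K$ is compact, $wK$ is bounded, and $\|NU+K\|_{2\to2}\to0$. Under (S2), uniformly in $t\in[0,1]$ and $s\ge0$,*
$$\|e^{-s(1+tK)}\|_{p\to p}\le Ce^{-cs},\qquad\|(1+tK)^{-1}\|_{2\to2}\le C.$$

*Proof.* The first two bounds follow from $\|W(\cdot,y)\|_p\le Cg(y)$ and symmetry. By (2.6), $K$ is a norm limit of finite rank operators on $L^p$. So it is compact on $L^p$ and, by duality, on $L^{p'}$. By Krasnosel'skii's interpolation theorem it is compact on $L^2$.

Let $1\le r<p$ and $1<q<p/r$. The kernel $|W(x,y)|^rw(x)w(y)$ has $L^q$-norm in $x$ bounded by a weight in $y$. It therefore defines a bounded operator on $L^q$, by symmetry on $L^{q'}$, and by Riesz–Thorin on $L^2$. The case $r=1$ bounds $wK$. For $r>1$, (2.4) gives $|Nu+W|\le N^{1-r}|W|^r\,w\otimes w$, so $NU+K\to0$.

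The spectrum of $K$ on $L^p$ equals its spectrum on $L^{p'}\subset L^2$. Its nonzero points are eigenvalues on $L^{p'}$, and these are real by symmetry. Under (S2) the spectrum is thus a compact subset of $(-1,\infty)$. Hence $\|e^{-s(1+K)}\|_{p\to p}\le Ce^{-cs}$. For general $t$, write $1+tK=(1-t)+t(1+K)$. The same decay holds on $L^2$ by duality and interpolation, and integrating in $s$ bounds the inverse. ∎

## 3. Localization and linearization

In Sections 3–6 we assume that $\mu$ is stable.

**Lemma 5.** *For $\eta>0$ let $\mathcal G_\eta=\{\Lambda\le L,\ \max_i\|\Phi_{[n]\setminus i}\|_p\le\eta\}\subset S^n$. Then $P^n(\mathcal G_\eta^c)\le e^{-cn}$ for some $c=c(\eta)>0$ and all large $n$.*

*Proof.* Let $\mu_X$ be the empirical measure. Fix a measurable $\phi$ with $|\phi|\le g$, and $a>0$. We first show that
$$A_n=\{\Lambda\le L,\ |\mu_X(\phi)-\mu(\phi)|>a\}$$
has exponentially small probability.

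Suppose not. Then $\log P^n(A_n)=o(n)$ along a subsequence. The law $Q^n=P^n(\cdot\,|A_n)$ is exchangeable, with $\int g^2dQ^n_1\le L$ and $\int g^2\otimes g^2\,dQ^n_2\le L^2$. Since $Z_n\ge1$,
$$\frac1nH(Q^n|\mu^{\otimes n})+\frac12\int W\,dQ^n_2=-\frac1n\log\big(Z_nP^n(A_n)\big)\le o(1).\tag{3.1}$$
In particular, $H(Q^n|\mu^{\otimes n})\le Cn$.

Superadditivity gives $\lfloor n/m\rfloor H(Q^n_m|\mu^{\otimes m})\le H(Q^n|\mu^{\otimes n})$. So for each $m$, the densities of $Q^n_m$ are uniformly integrable. Along a further subsequence they converge weakly in $L^1$, for all $m$. By de Finetti's theorem, the limits are $Q_m=\int\nu^{\otimes m}\pi(d\nu)$ for some $\pi\in\mathcal P(\mathcal P(S))$.

We use lower semicontinuity of entropy and the classical identity [RR]
$$\lim_m\frac1mH(Q_m|\mu^{\otimes m})=\int H(\nu|\mu)\,\pi(d\nu).$$
Also $\liminf\int W\,dQ^n_2\ge\int W\,dQ_2$, because $W_-$ is bounded in $L^2(Q^n_2)$. Thus (3.1) gives $\int J\,d\pi\le0$, and (S1) forces $\pi=\delta_\mu$.

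Hence $Q^n_2\to\mu^{\otimes2}$ setwise. Expanding the square and using the moment bounds, we get $\int|\mu_X(\phi)-\mu(\phi)|^2dQ^n\to0$. This contradicts $Q^n(A_n)=1$.

Now apply (2.6) with a parameter $\eta'$:
$$\tfrac Nn\|\Phi_{[n]}\|_p\le\sum_a\|e_a\|_p\,\big|(\mu_X-\mu)(g1_{S_a})\big|+\eta'\,(\mu_X+\mu)(g).$$
On $\{\Lambda\le L\}$, the last term is at most $C\eta'$, and removing one particle changes $\Phi_{[n]}$ by $O(n^{-1/2})$ in $L^p$. Take $\eta'$ small and apply the first part to the finitely many functions $g1_{S_a}$. ∎

**Lemma 6.** *For $0<\eta\le1$ let $\mathcal C_\eta=\{\Phi:\mu(\Phi)=0,\ \Phi\ge-\sqrt L\,g,\ \|\Phi\|_p\le\eta\}$. For each $q<\infty$, $\sup_{\mathcal C_\eta}\|\Pi(\Phi)-1\|_q\to0$ as $\eta\to0$. There is a bounded function $\omega$, with $\omega(\eta)\to0$ as $\eta\to0$, such that for all $\Phi,\Phi'\in\mathcal C_\eta$,*
$$\mu\big(g^4\,|\Pi(\Phi)-\Pi(\Phi')+\Phi-\Phi'|\big)\le\omega(\eta)\,\|\Phi-\Phi'\|_p.$$

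*Proof.* The first claim is dominated convergence, since $e^{-\Phi}\le e^{\sqrt Lg}$.

The set $\mathcal C_\eta$ is convex. Put $h=\Phi-\Phi'$ and $\Pi_s=\Pi(\Phi'+sh)$. Since $\mu(h)=0$,
$$\partial_s\Pi_s+h=-(\Pi_s-1)h+\Pi_s\,\mu\big((\Pi_s-1)h\big).$$
Integrate over $s\in[0,1]$, and apply Hölder's inequality and the first claim. ∎

On $\mathcal G_\eta$, both $\Phi_{[N]}$ and $\Phi_{[N-1]}$ lie in $\mathcal C_{2\eta}$ for large $n$. Lemmas 5 and 6, with (2.1) and (2.2), therefore give
$$\mathbb E\|\Pi(\Phi_A)-1\|_q^q\to0\qquad\text{for }A\in\{[N],[N-1]\}\text{ and all }q<\infty.\tag{3.2}$$

## 4. A Poincaré inequality with exponentially small defect

Let $\operatorname{Var}^i$ denote the conditional variance given all particles except $X_i$.

**Proposition 7.** *Fix $q>2$. For all $0\le k<n$ and $F\in L^q(P^n)$,*
$$\mathbb E(F-\mathbb E_kF)^2\le C_0\sum_{i>k}\mathbb E\operatorname{Var}^iF+Ce^{-cn}|F|_q^2.$$

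*Proof.* **Step 1: the coupling.** Consider the dynamics in which each particle $i>k$ is resampled from $\rho_i\mu$ at rate one. Run two copies with the same clocks, coupling each update maximally. Let $\mathcal L$ be the generator of the pair. Once the copies meet, they stay together.

Fix a state $(x,y)\in\mathcal G_\eta\times\mathcal G_\eta$ with $x\neq y$ and $x_i=y_i$ for $i\le k$. We choose $\eta\le 1$ in Step 3, and the constants before then do not depend on it. Sums run over $i>k$. Put
$$h_i=W(\cdot,x_i)-W(\cdot,y_i),\qquad\ell_i=\big(g(x_i)^2+g(y_i)^2\big)1_{x_i\ne y_i},$$
$$v=\sum_ih_i,\qquad D=\sum_i\ell_i.$$
Each $\ell_i$ is either $0$ or at least $2$, and $\|h_i\|_p+\|h_i\|_p^p\le C\ell_i$. Hence $D\ge2$ and $\|v\|_p\le CD$.

Let $h_i',\ell_i'$ be the values after an update at $i$, and let $\mathbf E$ and $\mathbf P$ refer to that update. The fields acting on particle $i$ in the two copies differ by $(v-h_i)/N$. These differences sum to $tv$, where $t=(n-k-1)/N\in[0,1]$.

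By maximality of the coupling and Lemma 6,
$$\mathbf E\,\ell_i'^2\le2\mu\big(g^4|\rho_i^x-\rho_i^y|\big)\le C\|v-h_i\|_p/N\le C\eta.$$
In particular, $\mathbf P(\ell_i'=0)\ge1/2$ for small $\eta$. Also $\mathbf Eh_i'=K(\rho_i^x-\rho_i^y)$. Summing over $i$ and using Lemmas 4 and 6,
$$\sum_i\mathbf E\,\ell_i'^2\le C\Big(\|v\|_p+\frac DN\Big)\le CD,\qquad\Big\|\sum_i\mathbf Eh_i'+tKv\Big\|_p\le C\omega(\eta)D.\tag{4.1}$$

**Step 2: three drift estimates.** If $\ell_i'\ne0$, then $D+\ell_i'\le D\ell_i'$. It follows that
$$(D-\ell_i+\ell_i')^p\le D^p-\ell_iD^{p-1}+2\ell_i'^2D^{p-1}.$$
By (4.1) and Young's inequality, for large $n$,
$$\mathcal LD^p\le-\tfrac12D^p+C_1\|v\|_p^p.\tag{4.2}$$

To absorb the last term, we use the linearized flow. Define
$$\Psi(v)=\int_0^\infty\|e^{-s(1+tK)}v\|_p^p\,ds.$$
By Lemma 4, $\Psi(v)\le C\|v\|_p^p$. For real $a,b$ we have $|a+b|^p\le|a|^p+p\operatorname{sgn}(a)|a|^{p-1}b+C|b|^p$. Hence
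$$\Psi(v+h)\le\Psi(v)+\Psi'(v)h+C\|h\|_p^p,\qquad|\Psi'(v)h|\le C\|v\|_p^{p-1}\|h\|_p.$$
Differentiating along the flow gives $\Psi'(v)[(1+tK)v]=\|v\|_p^p$. An update at $i$ adds $h_i'-h_i$ to $v$, so (4.1) yields
$$\mathcal L\Psi\le-\|v\|_p^p+C\omega(\eta)D^p+CD.\tag{4.3}$$

The third estimate handles bounded $D$. For a large enough constant $a$,
$$\begin{aligned}\mathcal L(1-e^{-aD})&\le e^{-aD}\sum_i\Big[\mathbf P(\ell_i'\ne0)-\mathbf P(\ell_i'=0)(e^{a\ell_i}-1)\Big]\\&\le e^{-aD}(CD-aD/2)\le-De^{-aD}.\end{aligned}\tag{4.4}$$

**Step 3: a Lyapunov function.** Let $\mathcal V=D^p+C_1\Psi(v)+M(1-e^{-aD})$. Fix $\eta$ so small that (4.2)–(4.4) give
$$\mathcal L\mathcal V\le-\tfrac14D^p+C_2D-MDe^{-aD}.$$
Since $p>1$, there is $D_*$ such that $C_2D\le D^p/8$ for $D\ge D_*$. Take $M=C_2e^{aD_*}$. Then $\mathcal L\mathcal V\le-D^p/8$. Also $\mathcal V\le CD^p$. On $\mathcal G_\eta\times\mathcal G_\eta$ we therefore have
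$$\mathcal L\mathcal V\le-c\,\mathcal V,\qquad1_{x\ne y}\le\mathcal V\le Cn^2.$$

**Step 4: conclusion.** Let $X(0)$ and $Y(0)$ have law $P^n$, share their first $k$ coordinates, and be conditionally independent given these. Each copy has law $P^n$ after every update. So the probability that one of them visits $\mathcal G_\eta^c$ by time $s$ is at most $2(1+ns)P^n(\mathcal G_\eta^c)$. Dynkin's formula up to the exit time and Lemma 5 give
$$\mathbb P\big(X(s)\ne Y(s)\big)\le Cn^2e^{-cs}+2(1+ns)e^{-cn}.$$

Let $T_s$ be the semigroup of one copy, and put $F_0=F-\mathbb E_kF$. Then
$$T_sF_0(X(0))=\mathbb E\big[F(X(s))-F(Y(s))\,\big|\,X(0)\big].$$
Taking $s=n$ and using Hölder's inequality, we find $c_1>0$ with
$$|T_nF_0|_2^2\le4|F|_q^2\,\mathbb P\big(X(n)\ne Y(n)\big)^{1-2/q}\le Ce^{-4c_1n}|F|_q^2.$$

The semigroup is self-adjoint, and its Dirichlet form at $F_0$ is $\sum_{i>k}\mathbb E\operatorname{Var}^iF$. For $\gamma\ge0$ we have $1\le\gamma/c_1+e^{2c_1n}e^{-2\gamma n}$. Integrating this against the spectral measure of $F_0$ proves the proposition. ∎

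**Lemma 8.** *Fix $q>2$. Let $1\le j\le m\le n$, and let $F=F(X_1,\dots,X_m)\in L^q(P^n)$ be symmetric in $X_j,\dots,X_m$. Then*
$$\mathbb E(\mathbb E_jF-\mathbb E_{j-1}F)^2\le C\,\mathbb E\operatorname{Var}^jF+Ce^{-cn}|F|_q^2.$$

*Proof.* Write $\mathbb E_jF-\mathbb E_{j-1}F=\phi(X_{<j},X_j)$, and let $y$ be its second moment. Put $M=m-j+1$ and $T=\sum_{i=j}^m\phi(X_{<j},X_i)$. By exchangeability, $\mathbb E_{j-1}T=0$ and
$$My=\mathbb E\big[T(F-\mathbb E_{j-1}F)\big]\le\frac{\mathbb ET^2}{2C_0}+\frac{C_0}2\,\mathbb E(F-\mathbb E_{j-1}F)^2.$$
Apply Proposition 7 with $k=j-1$ to $T$ and to $F$:
$$\mathbb ET^2\le C_0My+Cn^2e^{-cn}|F|_q^2,$$
$$\mathbb E(F-\mathbb E_{j-1}F)^2\le C_0M\,\mathbb E\operatorname{Var}^jF+Ce^{-cn}|F|_q^2.$$
Substitute these bounds, absorb $My/2$ on the left, and decrease $c$. ∎

## 5. The conditional laws

Let $\rho=\rho_n=\Pi(\Phi_{[N]})$, and let $\nu_j=\mathbb E_j\rho$ for $0\le j\le N$. For every $i>j$, $\nu_j$ is the conditional $\mu$-density of $X_i$ given $X_1,\dots,X_j$. Put $\Delta_j=\nu_j-\nu_{j-1}$. The chain rule and (3.2) give
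$$H_k=\sum_{j=0}^{k-1}\mathbb E\,\mu(\varphi(\nu_j)),\qquad\sup_j\mathbb E\|\nu_j-1\|_q^q\to0\quad(q<\infty).\tag{5.1}$$

**Lemma 9.** *Let $t_j=1-j/N$. Uniformly in $1\le j\le N$,*
$$\mathbb E\big\|\Delta_j-(1+t_jK)^{-1}u(\cdot,X_j)\big\|^2=o(\varepsilon_n),\qquad\mathbb E\|\Delta_j\|^2\le C\varepsilon_n.$$

*Proof.* Write $u_i=u(\cdot,X_i)$. By (2.3)–(2.5), $\mathbb E\|u_i\|^2\le C\varepsilon_n$. We will apply Lemma 8 to
$$F(z)=\rho(z)-\sum_{i\le N}u_i(z),\qquad z\in S.$$

Put $\rho'=\Pi(\Phi_{[N-1]})$ and $m=\mu(\rho'u_N)$. Then $(1+m)\rho=\rho'(1+u_N)$, that is,
$$\rho-\rho'-u_N=(\rho'-1)u_N-m\rho.$$
For the first term on the right, integrate over $X_N$ using (2.2). By (2.4), (2.5) and (3.2),
$$\mathbb E\|(\rho'-1)u_N\|^2\le\mathbb E\Big[e^{C\Lambda}\mu\big((\rho'-1)^2wB\big)\Big]\le C\varepsilon_n\,\mathbb E\big[e^{C\Lambda}\|\rho'-1\|_4^2\big]=o(\varepsilon_n).$$
For the second, write $m=\mu((\rho'-1)u_N)+\mu(u_N+W(\cdot,X_N)/N)$. With $1<r<p$, (2.4) gives
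$$N|m|\le w(X_N)\big(\|w(\rho'-1)\|_{p'}+N^{1-r}\big).$$
Hence $\mathbb E(Nm)^4\to0$, and so $\mathbb E\|m\rho\|^2=o(n^{-2})$.

Since $\rho'$ does not depend on $X_N$, we have shown that $\int\mathbb E\operatorname{Var}^NF(z)\,\mu(dz)=o(\varepsilon_n)$. By symmetry the same holds with any $j\le N$ in place of $N$. Also $|F(z)|_4\le nw(z)$. Lemma 8, integrated over $z$, gives
$$\mathbb E\|\mathbb E_jF-\mathbb E_{j-1}F\|^2=o(\varepsilon_n).$$

On the other hand, $\mathbb E_jF=\nu_j-\sum_{i\le j}u_i-(N-j)U\nu_j$. Therefore
$$\mathbb E_jF-\mathbb E_{j-1}F=\big(1-(N-j)U\big)\Delta_j-u_j+U\nu_{j-1}.$$
Since $K1=0$, we have $NU\nu_{j-1}=(NU+K)\nu_{j-1}-K(\nu_{j-1}-1)$. Thus $\mathbb E\|U\nu_{j-1}\|^2=o(n^{-2})$.

By Lemma 4, $1-(N-j)U$ differs from $1+t_jK$ by $o(1)$ in operator norm, and the latter has a uniformly bounded inverse. Both claims follow. ∎

**Lemma 10.** $\|\nu_0-1\|\le Cn\varepsilon_n$.

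*Proof.* Put $\Phi=\Phi_{[N]}$, $\alpha=\|\nu_0-1\|$ and
$$f=\mathbb E\Phi=K(\nu_0-1),\qquad Q=\mathbb E[e^{-\Phi}-1+\Phi]\ge0,\qquad Y=\mu(e^{-\Phi})-1\ge0.$$
Taking expectations in $\rho=e^{-\Phi}-Y\rho$ gives
$$(1+K)(\nu_0-1)=Q-\mathbb E[Y\rho].$$
We have $\mathbb EY=\mu(Q)$, and $\|\rho\|\le C$ on $\{\Lambda\le L\}$. By (2.1), (2.2) and Lemma 4,
$$\alpha\le C\|Q\|+Ce^{-cn}.\tag{5.2}$$

To bound $Q$, let $T(z)=\sum_{i\le N}\min(W(z,X_i)/N,1)$. Then $-g\sqrt\Lambda\le T\le N$ and $T\le\Phi$, with $\mathbb E(\Phi-T)\le NB$. Moreover,
$$e^{-\Phi}-1+\Phi\le(e^{-T}-1+T)+(\Phi-T)\le we^{C\Lambda}T^2+(\Phi-T).$$
Splitting according to whether $\Lambda\le L$, we get $Q\le w\,\mathbb ET^2+NB+we^{-cn}$.

We have $\min(W/N,1)^2\le\zeta\,w\otimes w$. So Proposition 7 with $k=0$ gives $\operatorname{Var}T\le nwB+we^{-cn}$. By (2.5), $(\mathbb ET)^2\le2f^2+2(NB)^2\le2f^2+nwB$. Altogether,
$$Q\le w\,(f^2+nB+e^{-cn}).$$

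By Lemma 4 and (5.1), $|f|\le Cg\|\nu_0-1\|_{p'}=o(1)\,g$. Hence
$$\|wf^2\|\le o(1)\,\|wgK(\nu_0-1)\|\le o(1)\,\alpha.$$
With (2.5), this gives $\|Q\|\le o(1)\alpha+Cn\varepsilon_n$. Insert this in (5.2). ∎

## 6. Proofs of Theorem 2 and Corollary 3

**The upper bound.** The martingale increments $\Delta_j$ are orthogonal, so Lemmas 9 and 10 give
$$\mathbb E\|\nu_j-1\|^2\le C(n^2\varepsilon_n^2+j\varepsilon_n).\tag{6.1}$$
Since $\varphi(t)\le(t-1)^2$, the bound (1.3) follows from (5.1).

**The leading kernel.** In case (a), let $R_t(\cdot,y)=(1+tK)^{-1}W(\cdot,y)$. This is the kernel of the self-adjoint Hilbert–Schmidt operator $(1+tK)^{-1}K$. Put $\xi_j=-R_{t_j}/N$. In case (b), put $\xi_j=u$. In both cases $\xi_j$ is symmetric, and we claim that
$$\mathbb E\|\Delta_j-\xi_j(\cdot,X_j)\|^2=o(\varepsilon_n),\qquad\Big\|\int\xi_j(\cdot,y)^2\mu(dy)\Big\|\le C\varepsilon_n.\tag{6.2}$$
The second bound follows from $\|R_t(\cdot,y)\|\le Cg(y)$ in case (a), and from (2.4) and (2.5) in case (b).

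For the first bound in case (a), note that $W^2\,w\otimes w$ is integrable. Indeed, by symmetry its integral is at most $\iint W(x,y)^2w(y)^2\,d\mu\,d\mu$. Dominated convergence gives $\mathbb E\|(Nu+W)(\cdot,X_j)\|^2\to0$, and Lemma 9 applies.

In case (b), approximate the compact operator $K$ by finite rank operators with bounded kernels. This gives $\|Kf\|\le\eta\|f\|+C_\eta\|f\|_1$ for each $\eta>0$. We have $\|u(\cdot,y)\|_1\le w(y)/N$ and $n^{-2}=o(\varepsilon_n)$. Hence $\mathbb E\|Ku(\cdot,X_j)\|^2=o(\varepsilon_n)$, and Lemma 9 applies again.

**Entropy increments.** Fix $0<\eta<1/10$. Define $\psi$ on $\mathbb R$ by $\psi(1)=\psi'(1)=0$ and $\psi''(t)=1/\max(t,\eta)$. Then $\psi=\varphi$ on $[\eta,\infty)$. On $[0,\eta]$ we have $0\le\varphi-\psi\le\eta/2$ and $\varphi\ge1/2$. Hence
$$(1-\eta)\varphi\le\psi\le\varphi\quad\text{on }[0,\infty).\tag{6.3}$$

Let $\Theta(a,h)=\psi(a+h)-\psi(a)-\psi'(a)h$. Since $\psi''$ is bounded and Lipschitz,
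$$|\Theta(a,h)-\Theta(a,h')|\le C_\eta|h-h'|(|h|+|h'|),\qquad|\Theta(a,h)-\Theta(1,h)|\le C_\eta h^2|a-1|.$$
By the martingale property and (6.2),
$$\begin{aligned}\mathbb E\,\mu\big(\psi(\nu_j)-\psi(\nu_{j-1})\big)&=\mathbb E\,\mu\big(\Theta(\nu_{j-1},\Delta_j)\big)\\&=\mathbb E\iint\Theta\big(\nu_{j-1}(z),\xi_j(z,y)\big)\,\nu_{j-1}(y)\,\mu(dy)\mu(dz)+o(\varepsilon_n).\end{aligned}$$
Replace $\nu_{j-1}$ by $1$ in both places. By symmetry of $\xi_j$ and (6.2), the error is at most $C_\eta\varepsilon_n\mathbb E\|\nu_{j-1}-1\|=o(\varepsilon_n)$. Summing twice,
$$\sum_{j=0}^{k-1}\mathbb E\,\mu(\psi(\nu_j))=k\,\mu(\psi(\nu_0))+\sum_{j=1}^{k-1}(k-j)\iint\psi(1+\xi_j)\,d\mu\,d\mu+o(k^2\varepsilon_n).\tag{6.4}$$

In case (b), $1+\xi_j=e^{-W/N}$. By (6.3), replacing $\psi$ by $\varphi$ throughout (6.4) costs at most $C\eta(kH_1+k^2\varepsilon_n)$, with $C$ independent of $\eta$. Letting $\eta\to0$ after $n\to\infty$ proves (b).

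In case (a), the map $t\mapsto R_t$ is Lipschitz in $L^2(\mu^{\otimes2})$. By dominated convergence and equicontinuity, $N^2\iint\psi(1-R_t/N)\to\frac12\iint R_t^2$ uniformly in $t$. Put
$$\sigma(s)=\iint R_{1-s}^2\,d\mu\,d\mu=\sum_l\frac{r_l^2}{(1-sr_l)^2},$$
which is Lipschitz on $[0,1]$. Up to $o(k^2/n^2)$, the sum on the right of (6.4) equals
$$\frac1{2N^2}\sum_{j=1}^{k-1}(k-j)\,\sigma(j/N)=\frac{k-1}{2k}\int_0^{k/n}\Big(\frac kn-s\Big)\sigma(s)\,ds+O\Big(\frac{k^2}{n^3}\Big).$$
For the constant part $\sigma(0)$, this identity follows from $\sum_j(k-j)=\binom k2$. For $\sigma-\sigma(0)$, it is a Riemann sum estimate. Finally,
$$\int_0^a\frac{(a-s)\,r^2}{(1-sr)^2}\,ds=-ar-\log(1-ar).$$
By (6.3) and (1.3), replacing $\psi$ by $\varphi$ in the other two terms of (6.4) costs at most $C\eta k^2/n^2$. This proves (a). ∎

**Proof of Corollary 3.** As in Section 1.4, $(R_p)$ holds with constant $g$ when $p<d/s$, and $\mu$ is stable. Translation invariance gives $f_1=1$. The case $s<d/2$ is then Theorem 2(a).

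Let $s\ge d/2$. Let $\phi(t)$ be either $\varphi(e^{-t})=1-(1+t)e^{-t}$ or $e^{-t}-1+t$. In both cases $|\phi'(t)|\le C|t|$ for $t\ge-1$. So replacing $W$ by $\beta|x-y|^{-s}$ changes $\iint\phi(W/N)$ by $O(n^{-2})$. The layer cake formula then gives
$$\iint\phi(W/N)=\mathsf c_d\Big(\frac\beta N\Big)^{d/s}\int_{C/N}^\infty\phi'(t)\,t^{-d/s}\,dt+O(n^{-2}).$$
For $s=d/2$, the last integral is asymptotic to $\log n$ for both choices of $\phi$. For $s>d/2$, it tends to $\Gamma(2-d/s)$ and to $\frac s{d-s}\Gamma(2-d/s)$ respectively. The same computation shows that $\varepsilon_n$ has the same order as $\iint\phi(W/N)$. Theorem 2(b) now gives the asymptotics of $H_k$.

For the partition function, we use the identity
$$\log Z_n=-H_n-\frac n2\iint W\,(f_2-1)\,d\mu\,d\mu.\tag{6.5}$$
By (6.2) with $j=1$, $\iint(f_2-1-u)^2=o(\varepsilon_n)$. Also $f_2$ and $u$ are bounded. Fix $M\ge1$ and split the integral $\iint W(f_2-1-u)$ in two.

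- The region $|W|\le MN$ contributes $o(n\varepsilon_n)$ by Cauchy–Schwarz, since $W^2\le MN^2\zeta$ there.
- The rest contributes at most $C\iint W1_{W>MN}\le CM^{1-d/s}n\varepsilon_n$ in absolute value.

Letting $M\to\infty$, we may replace $f_2-1$ by $u$ in (6.5), with error $o(n^2\varepsilon_n)$. With Theorem 2(b), this gives
$$\log Z_n=\binom n2\iint\Big(e^{-W/N}-1+\frac WN\Big)+o(n^2\varepsilon_n).$$
The claim follows from the computation above. ∎

## 7. Proof of Theorem 1

**(i) ⇒ (ii) ⇒ (iii).** The first implication is (1.3) with $\varepsilon_n\le Cn^{-2}$. The second holds because relative entropy dominates the squared Hellinger distance.

**(iii) ⇒ (i).** Here we use only Section 2 and the identity (6.5), which do not need stability. By (2.3), $\iint W^2f_2\le C$. Write $f_2-1=(\sqrt{f_2}-1)(\sqrt{f_2}+1)$. Then (iii) and Cauchy–Schwarz give $|\iint W(f_2-1)|\le C/n$. By (6.5), $\log Z_n\le C$.

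If $J(\nu)<\infty$, then $H(\nu^{\otimes n}|P^n)=nJ(\nu)+\log Z_n$. Recall the entropy inequality $Q(A)\log(1/P(A))\le H(Q|P)+\log2$. It gives $c_0>0$ such that, for large $n$, every $\nu$ and every event $A$,
$$nJ(\nu)\le1\ \text{ and }\ \nu^{\otimes n}(A)\ge\tfrac12\quad\Longrightarrow\quad P^n(A)\ge c_0.\tag{7.1}$$

Suppose (S1) fails, so that $J(\nu)\le0$ for some $\nu\ne\mu$. Choose a bounded $\phi$ with $\mu(\phi)=0$ and $\nu(\phi)=1$. Let $A=\{n^{-1}\sum_i\phi(x_i)>1/2\}$. Then $\nu^{\otimes n}(A)\to1$. But $P^n(A)\to0$, by (iii) and Chebyshev's inequality. This contradicts (7.1).

Suppose (S2) fails, so that $K\phi=\kappa\phi$ with $\kappa\le-1$ and $\|\phi\|=1$. Then $\mu(\phi)=0$, and $|\phi|\le Cg$ by Lemma 4. For fixed $t$, let $\nu\propto e^{t\phi/\sqrt n}\mu$. A Taylor expansion gives
$$nJ(\nu)\to\tfrac12t^2(1+\kappa)\le0.$$
Under $\nu^{\otimes n}$, the variable $n^{-1/2}\sum_i\phi(x_i)$ has mean tending to $t$ and variance tending to $1$. By Chebyshev's inequality and (7.1), it lies in $(t-2,t+2)$ with $P^n$-probability at least $c_0$ for large $n$. These intervals are disjoint for $t=4,8,\dots,4m$. Taking $m>1/c_0$ gives a contradiction.

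**(i) ⇒ (iv), under (F).** Let $F=\frac1N\sum_{i=2}^nG(X_1,X_i)$. As in [L, Lemma 3.1], differentiating under the integral gives $\nabla_1f_k/f_k=-\mathbb E_kF$. To justify this for weak derivatives, note that (2.2) and (2.3) give
$$\int|\nabla_1f_n(x_1,\cdot)|\,d\mu^{\otimes N}\le w(x_1)\,\mathbb E\big[e^{C\Lambda}|G(x_1,X_2)|\big]\le Cw(x_1).$$
The right side is locally bounded, so Fubini's theorem applies. By exchangeability and orthogonality,
$$\frac{I_k}k=\mathbb E|\mathbb E_kF|^2=\mathbb E|\mathbb E_1F|^2+\sum_{j=2}^k\mathbb E|\mathbb E_jF-\mathbb E_{j-1}F|^2.$$

By (F) and (2.3), $\mathbb E|G(X_1,X_2)|^{\tilde q}\le C$ for some $\tilde q>2$. Apply Lemma 8 with $m=n$ to each component of $F$. Every term in the sum is then at most
$$CN^{-2}\,\mathbb E|G(X_1,X_2)|^2+Ce^{-cn}\le Cn^{-2}.$$

Since $W$ is centred, $\int G(x,y)\,\mu(dy)=0$ for a.e. $x$. Therefore
$$\mathbb E_1F=\int G(X_1,y)\,(\nu_1(y)-1)\,\mu(dy).$$
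By (F) and (6.1), $\mathbb E|\mathbb E_1F|^2\le C\,\mathbb E\|\nu_1-1\|^2\le Cn^{-2}$. Hence $I_k\le Ck^2/n^2$.

**(iv) ⇒ (iii), under a Poincaré inequality.** The Poincaré inequality tensorizes, so
$$\int(\sqrt{f_2}-1)^2\,d\mu^{\otimes2}\le2\operatorname{Var}_{\mu^{\otimes2}}\big(\sqrt{f_2}\big)\le CI_2.\qquad∎$$
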